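# The Guralnick–Tiep conjecture on $(2,p,q)$-triples, and lifting in Frattini covers at the prime 2

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the conjecture of Guralnick and Tiep that, for distinct odd primes $p,q$, a finite group has a composition factor of order divisible by $pq$ if and only if it contains a nontrivial $2$-element, $p$-element and $q$-element with product $1$. We also extend their lifting theorem to the prime $2$, and determine exactly which generating tuples of odd-order elements with product $1$ lift to every Frattini cover with $2$-group kernel.

## 1. Introduction

For distinct primes $a,b,c$, an *$(a,b,c)$-triple* in a finite group consists of a nontrivial $a$-element $x$, $b$-element $y$ and $c$-element $z$ with $xyz=1$. The order of the primes is irrelevant, since we may pass to $(y,z,x)$ or $(xyx^{-1},x,z)$. If one of three such elements with product $1$ is trivial, then all three are.

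### Previous results

Thompson [Th] showed that a finite group is nonsolvable exactly when it has three nontrivial elements of pairwise coprime orders with product $1$. Kaplan and Levy [KL] showed that two of the orders can be taken to be prime powers. Answering a question of Barry [Ba], Guralnick and Tiep showed that all three can [GT, Theorem 1.2]. Their strongest result [GT, Theorem 1.4] prescribes two of the primes:

> For $p$ odd, $G$ is not $p$-solvable if and only if it has a $(2,p,q)$-triple for *some* $q$.

They conjectured that $q$ can also be prescribed [GT, Conjecture 6.2], reduced this to quasisimple groups, and checked alternating groups and their covers.

Their main tool is a lifting theorem [GT, Theorems 1.1 and 2.5]. Let $F\trianglelefteq X$ with $F\le\Phi(X)$, so that $X$ is a *Frattini cover* of $X/F$. If $|F|$ is odd, and $x_1,\dots,x_r$ generate $X$, have orders prime to $|F|$ and have product in $F$, then
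$$x_1^F\cdots x_r^F=x_1\cdots x_r\,[F,X].\tag{1}$$
So the only obstruction to lifting is central. A criterion of this kind for abelian kernels is due to Fried, using work of Weigel (see [Fr]). For $2$-groups $F$, (1) can fail [GT, Proposition 6.1]. I know of no later improvement of these results of Guralnick and Tiep.

### New results

**Theorem A.** *Let $p,q$ be distinct odd primes. A finite group has a $(2,p,q)$-triple if and only if it has a composition factor of order divisible by $pq$.*

This is the Guralnick–Tiep conjecture. With Burnside's $p^aq^b$-theorem, it implies Theorems 1.2 and 1.4 of [GT]. The analogue for three odd primes is false [GT, §6].

For the lifting results, let $G=\langle g_1,\dots,g_r\rangle$ be finite. Let $\mathcal S(G)$ be the set of nontrivial self-dual simple $\mathbb F_2G$-modules. For $V\in\mathcal S(G)$ put
$$\delta(V)=\tfrac12\sum_i\dim[V,g_i]-\dim V-\dim H^1(G,V),\qquad \varepsilon(V)=(-1)^{\sum_i k(V,g_i)}.$$
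Here dimensions are over $\mathbb F_2$, and $k(V,g)$ is the composition length of $V$ as an $\mathbb F_2\langle g\rangle$-module.

**Theorem B.** *Let $X=\langle x_1,\dots,x_r\rangle$ be any finite Frattini cover of $G=X/F$, and put $g_i=x_iF$. Suppose that $\delta(V)>0$ for every $V\in\mathcal S(G)$ that occurs as a chief factor of $X$ below $F$. Then (1) holds.*

There is no coprimality assumption, and the hypothesis is empty when $|F|$ is odd.

Now suppose that the $g_i$ have odd order and $g_1\cdots g_r=1$. The tuple *lifts* to an extension $X\to G$ if the $g_i$ have preimages of odd order with product $1$.

**Theorem C.** *For such a generating tuple the following are equivalent.*

1. *It lifts to every finite Frattini cover of $G$ with $2$-group kernel.*
2. *It lifts to every extension of $G$ by a finite $2$-group.*
3. *It lifts to every central extension of $G$ by a finite $2$-group, and no $V\in\mathcal S(G)$ has both $\delta(V)\le0$ and $\varepsilon(V)=-1$.*

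Theorems B and C do not use the classification of finite simple groups. Theorem A uses it, together with data from the Atlas [At].

The induction on minimal noncentral normal subgroups is taken from [GT]; see also [NS]. The characters in §2 are of the kind studied by Isaacs [Is], and the affine symplectic group in the proof of Theorem C plays a related role in [SW]. Proposition 5 extends a congruence argument of Gow [Go]; see [GT2] for a different extension.

## 2. Lifting

### 2.1. Minimal noncentral normal subgroups

Let $s$ be a prime. Let $N$ be a nonabelian $s$-group that is minimal among the noncentral normal subgroups of a finite group $Y$. Put $Z=N\cap Z(Y)$. Then $V=N/Z$ is a simple $\mathbb F_sY$-module. It is not cyclic as a group, so it is a nontrivial module, and hence $N=[N,Y]$. Let $\nu(N)$ be the number of nonlinear irreducible characters of $N$.

Let $\theta$ be such a character, afforded by $\Theta$. Commutators in $\Theta(N)$ are scalars. They define a nonzero $Y$-invariant alternating form $B_\theta$ on $V$, which is nondegenerate because $V$ is simple. Thus $V$ is self-dual, $\theta$ vanishes off $Z$ and is $Y$-invariant, and $\theta(1)^2=|V|$.

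For $y\in Y$ there is a matrix $T$, unique up to scalars, with $T\Theta(n)T^{-1}=\Theta(yny^{-1})$ for all $n\in N$. This gives a homomorphism $\pi_\theta:Y\to\mathrm{PGL}_{\theta(1)}(\mathbb C)$, which induces an embedding of $V$.

The lines $\mathbb C\Theta(n)$, indexed by $V$, are the distinct weight spaces for the conjugation action of $V$ on the full matrix algebra. Conjugation by $T$ permutes them as $y$ permutes $V$, and has trace $|\operatorname{tr}T|^2$ when $T$ has finite order. This gives two facts.

* **(F1)** $\pi_\theta(V)$ is its own centralizer in $\mathrm{PGL}_{\theta(1)}(\mathbb C)$.
* **(F2)** If $T$ has finite order, then $|\operatorname{tr}T|^2\le|C_V(y)|$, with equality if $C_V(y)=0$.

Put
$$Y_\theta=\{(y,T): T\text{ represents }\pi_\theta(y),\ (\det T)^{|N|}=1\}.$$
This is a central extension of $Y$ by a finite $s$-group. It contains $N$ as the normal subgroup $\{(n,\Theta(n))\}$.

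**Lemma 1.** *If $s=2$ and $(y,T)\in Y_\theta$ has odd order, then $\operatorname{tr}T=(-1)^{k(V,y)}|C_V(y)|^{1/2}$.*

*Proof.* The matrix $T$ is the unique representative of $\pi_\theta(y)$ with odd order and determinant $1$. Write $V$ as the orthogonal sum of the spaces $V_m=\ker\Phi_m(y)$, where $m$ is odd and $\Phi_m$ is the cyclotomic polynomial. Then $\Theta$ is a tensor product of irreducible representations of the preimages $N_m$ of the $V_m$. Correspondingly $T=\bigotimes T_m$, with each $T_m$ normalized like $T$. By coprime action $y^m$ centralizes $N_m$, so $T_m^m=1$.

Put $k_m=k(V_m,y)$. We have $\operatorname{tr}T_1=|V_1|^{1/2}$, and $k_1=\dim V_1$ is even.

Let $m>1$. Galois automorphisms fixing the $2$-power roots of unity fix the character of $N_m$. By uniqueness they fix the traces of the powers of $T_m$, so these traces are rational. By (F2), $\operatorname{tr}T_m^j=\pm1$ whenever $m\nmid j$.

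For each prime $t\mid m$ we have $\operatorname{tr}T_m^j\equiv\operatorname{tr}T_m^{jt}\pmod t$. Since $t$ is odd, these two traces are equal unless $m\mid jt$. It follows that, for any prime $t\mid m$,
$$\operatorname{tr}T_m=\operatorname{tr}T_m^{m/t}\equiv|V_m|^{1/2}=2^{ek_m/2}\pmod t,$$
where $e$ is the order of $2$ modulo $m$. If $k_m$ is even, this is $1$ modulo $t$. If $k_m$ is odd, some simple summand of $V_m$ is self-dual, so $e$ is even and $2^{e/2}\equiv-1\pmod m$. In both cases $\operatorname{tr}T_m=(-1)^{k_m}$. ∎

**Lemma 2.** *Suppose $N\le F\le\Phi(Y)$ with $F\trianglelefteq Y$. Then $s=2$ and $\nu(N)\le|H^1(Y/F,V)|$.*

The first assertion is [GT, Proposition 2.1(ii)].

*Proof.* The nilpotent normal subgroup $F$ acts trivially on $V$. Every derivation $d:Y\to V$ vanishes on $F$. Indeed, $d|_F$ is a $Y$-equivariant homomorphism. If it were nonzero, it would be onto, and $\{y:d(y)=0\}$ would be a proper supplement to $F$.

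Fix a nonlinear $\theta$, and put $\pi=\pi_\theta$ and $K=\operatorname{End}_Y(V)$, a finite field. Suppose that $\theta'$ is nonlinear and that
$$B_{\theta'}(u,v)=B_\theta(bu,bv)\quad\text{for some } b\in K^\times.$$
Irreducible projective representations of $V$ with the same nondegenerate commutator form are conjugate. So we may assume $\pi_{\theta'}(v)=\pi(bv)$ for $v\in V$.

Then $\pi_{\theta'}(y)$ and $\pi(y)$ act in the same way on $\pi(V)$. By (F1),
$$\pi_{\theta'}(y)=\pi(d(y))\,\pi(y)$$
for a derivation $d:Y\to V$. On $N$ we have $d(n)=(b-1)(nZ)$. Hence $b=1$. Taking $\theta'=\theta$ and $b=-1$ gives $s=2$.

For any nonlinear $\theta'$ we have $B_{\theta'}(u,v)=B_\theta(au,v)$, where $a\in K^\times$ is fixed by the adjoint automorphism $*$ of $K$. We can write $a=b^*b$, because norms and squaring are surjective in finite fields of characteristic $2$. The construction above therefore assigns to each $\theta'$ a derivation $Y/F\to V$.

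Suppose that $\theta'$ and $\theta''$ give cohomologous derivations. After conjugating by an element of $\pi(V)$ we have $\pi_{\theta'}=\pi_{\theta''}$. Then $\Theta''=\mu\Theta'$ for a $Y$-invariant linear character $\mu$ of $N$. As $N=[N,Y]$, we get $\theta'=\theta''$. ∎

### 2.2. Counting

**Lemma 3.** *Let $N\trianglelefteq Y$ and $Y=\langle y_1,\dots,y_r\rangle NZ(Y)$. For $w\in y_1\cdots y_rN$, let $P(w)$ be the proportion of $(n_i)\in N^r$ with $y_1^{n_1}\cdots y_r^{n_r}=w$.*

(a) *If $N$ is abelian, then $P(w)>0$ exactly when $w\in y_1\cdots y_r[N,Y]$.*

*Now let $N$ be as in §2.1, and put $\rho=|V|\prod_i|[V,y_i]|^{-1/2}$.*

(b) *We have $|N|P(w)\ge1-\nu(N)\rho$.*

(c) *Suppose that $s=2$, that the $y_i$ have odd order, and that for each nonlinear $\theta$ their odd-order lifts to $Y_\theta$ have product in $N$. Then*
$$|N|P(1)=1+(-1)^{\sum_i k(V,y_i)}\,\nu(N)\rho .$$

*Proof.* Let $K_i\in\mathbb CY$ be the average of the $N$-conjugates of $y_i$. Then $K_1\cdots K_rw^{-1}\in\mathbb CN$, and
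$$|N|P(w)=\sum_{\theta\in\operatorname{Irr}N}\theta(1)\,\theta(K_1\cdots K_rw^{-1}).$$
Let $e_\theta$ be the central idempotent of $\mathbb CN$ belonging to $\theta$. The element $K_i$ commutes with $N$ and lies in $y_i\mathbb CN$. Hence $e_\theta K_i=0$ unless $y_i$ fixes $\theta$, and only $Y$-invariant characters contribute.

An invariant linear character contributes $\theta(y_1\cdots y_rw^{-1})$. This proves (a). In (b) and (c), the only invariant linear character is trivial.

For nonlinear $\theta$, choose lifts $\hat y_i=(y_i,T_i)\in Y_\theta$, and let $(w,T)$ be the lift of $w$ in $\hat y_1\cdots\hat y_rN$. By Schur's lemma, the average of the $\Theta(N)$-conjugates of $T_i$ is the scalar $\operatorname{tr}T_i/\theta(1)$. So $\theta$ contributes
$$\theta(1)\operatorname{tr}(T^{-1})\prod_i\frac{\operatorname{tr}T_i}{\theta(1)}.$$
By (F2) this has absolute value at most $\rho$, which proves (b). For (c), take the odd-order lifts and $w=1$. Then $T=1$, and Lemma 1 applies. ∎

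### 2.3. Proof of Theorem B

The left side of (1) is clearly contained in the right side. For the converse we use induction on $|F|$. There is nothing to prove if $F$ is central.

Otherwise choose $N\le F$ minimal among the noncentral normal subgroups of $X$. It has prime-power order. Any elements $y_i\in x_i^F$ generate $X$, and we claim that
$$y_1^N\cdots y_r^N=y_1\cdots y_r[N,X].$$
For abelian $N$ this is Lemma 3(a). For nonabelian $N$, Lemma 2 gives $V\in\mathcal S(G)$ and $\nu(N)\rho\le2^{-\delta(V)}<1$, so the claim follows from Lemma 3(b). The claim and the theorem for $X/[N,X]$ give (1). ∎

### 2.4. Proof of Theorem C

A minimal supplement to the kernel of an extension of $G$ is a Frattini cover of $G$. So conditions 1 and 2 are equivalent.

**3 implies 2.** Let $X/F=G$ with $F$ a $2$-group. We use induction on the number of noncentral chief factors of $X$ below $F$. Since $F$ centralizes these factors, passing to a minimal supplement does not increase their number. So assume $F\le\Phi(X)$. Then $X$ is generated by any odd-order preimages of the $g_i$.

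If $F$ is central we are done. Otherwise take a minimal noncentral normal subgroup $N\le F$. We have $N=[N,X]$, since otherwise $[N,X]$ is central and every element of odd order centralizes $N$. Thus the inductive hypothesis applies to every central extension of $X/N$ by a $2$-group.

If $N$ is abelian, lift the tuple to $X/N$ and apply Lemma 3(a).

If $N$ is nonabelian, lift the tuple to the fibre product over $X/N$ of the groups $X_\theta/N$, for $\theta$ nonlinear. Project to $X/N$ and choose odd-order preimages $y_i\in X$. These satisfy the hypothesis of Lemma 3(c), so
$$|N|P(1)=1+\varepsilon(V)\nu(N)\rho.$$
By Lemma 2, $\nu(N)\rho\le2^{-\delta(V)}$. Since $\varepsilon(V)=1$ or $\delta(V)>0$, we get $P(1)>0$.

**2 implies 3.** Let $V\in\mathcal S(G)$ with $\varepsilon(V)=-1$. We must show that $\delta(V)>0$.

The module $V$ has a nondegenerate invariant alternating form. Indeed, take a nonzero invariant bilinear form $\beta$. If it is not symmetric, use $\beta(u,v)+\beta(v,u)$. If it is symmetric, then $\beta(v,v)$ is an invariant linear functional, hence zero.

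Let $\dim V=2n$. Embed $V$ in $\mathrm{PGL}_{2^n}(\mathbb C)$ as the image of the irreducible group $C_4\circ2^{1+2n}$. It is standard that its normalizer $A$, the affine symplectic group, satisfies $A/V=\mathrm{Sp}(V)$. Put $H=A\times_{\mathrm{Sp}(V)}G$, with projection $\pi:H\to A$. Then $H/V=G$.

Let $c_1,\dots,c_h$ be derivations representing the elements of $H^1(G,V)$. Each $\pi_j(x)=c_j(xV)\pi(x)$ defines a homomorphism $H\to A$. Put
$$Y=\{(x,T_1,\dots,T_h): x\in H,\ T_j\in\mathrm{SL}_{2^n}(\mathbb C)\text{ represents }\pi_j(x)\}.$$
This is a central extension of $H$ by a $2$-group $Z_0$. Let $M$ be the preimage of $V$. Choose $N\le M$ minimal among the normal subgroups of $Y$ not contained in $Z_0$. Then $M=NZ_0$, and $N$ is as in §2.1, with module $V$.

The coordinates $T_j$ give $h$ irreducible representations of $N$ of degree $2^n$. They are pairwise inequivalent. Indeed, an intertwiner between the $i$th and the $j$th centralizes $V$ in $\mathrm{PGL}_{2^n}(\mathbb C)$, so by (F1) it represents some $v\in V$. By Schur's lemma $v$ conjugates $\pi_i$ to $\pi_j$. Then $c_i-c_j$ is a coboundary, so $i=j$. Hence $\nu(N)\ge h$, that is, $\nu(N)\rho\ge2^{-\delta(V)}$.

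By condition 2, the tuple lifts to the fibre product of the groups $Y_\theta$ over $Y$. Its image $(y_i)$ in $Y$ has product $1$ and satisfies the hypotheses of Lemma 3(c). Therefore
$$0<|N|P(1)=1-\nu(N)\rho\le1-2^{-\delta(V)},$$
and $\delta(V)>0$. ∎

## 3. Reduction of Theorem A

From now on, "triple" means $(2,p,q)$-triple unless other primes are specified. If $G$ has a triple and $N\trianglelefteq G$, then either all or none of its entries lie in $N$. So $N$ or $G/N$ has a triple, and hence so does some composition factor. This proves one direction of Theorem A.

Let $G$ be a counterexample of least order to the other direction. The following reduction is indicated in [GT, §6].

**Lemma 4.** *$G$ is quasisimple, $|Z(G)|$ is prime to $2pq$, and $S=G/Z(G)$ satisfies:*

**(M)** *$pq$ divides $|S|$, but divides the order of no proper simple section of $S$.*

*Proof.* No proper subgroup of $G$ has a composition factor of order divisible by $pq$. So $G\ne NM$ whenever $N$ is a proper normal subgroup and $M$ is a proper subgroup. Thus every proper normal subgroup lies in $F=\Phi(G)$. It follows that $G/F$ is nonabelian simple and satisfies (M), and that $G$ is perfect.

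Suppose that $O_t(G)\ne1$ for some $t\in\{2,p,q\}$. Take a triple in $G/O_t(G)$, and lift its two entries of order prime to $t$ to elements of the same orders. The remaining entry, determined by the product relation, is then a $t$-element. This is a contradiction. So the nilpotent group $F$ has order prime to $2pq$.

Suppose that $J=[F,G]\ne1$. Lift a triple in $G/J$ to a $2$-element $x_1$, a $p$-element $x_2$ and a $q$-element $x_3$. The subgroup they generate has a quotient containing a triple. It therefore has a composition factor of order divisible by $pq$, and so equals $G$. Theorem B now gives $1\in x_1^Fx_2^Fx_3^F$, a contradiction. Hence $F=Z(G)$. ∎

We now find a triple in $G$ for every possible $S$.

## 4. Groups of Lie type

Suppose $S$ is of Lie type in characteristic $\ell$, and is not alternating or the Tits group. Write $S=L/Z(L)$, where $L=\mathbf G^\sigma$ is quasisimple, $\mathbf G$ is a simple simply connected algebraic group, and $\sigma$ is a Steinberg endomorphism. Let $Q$ be the usual field parameter. We use [Ca] and [GLS] for standard facts, and [LSS] for subgroups of maximal rank.

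The only such $S$ with an exceptional odd part of the Schur multiplier are $U_4(3)$, $G_2(3)$ and $\Omega_7(3)$. Each violates (M):

* $U_4(3)$ contains $\mathrm{Alt}_7$;
* $G_2(3)$ contains $L_2(13)$;
* $\Omega_7(3)$ has sections $U_4(3)$, $L_4(3)$ and $G_2(3)$.

So $G$ is a central quotient of $L$, and it suffices to find a triple in $L$.

### 4.1. A criterion

The Steinberg character $\mathrm{St}$ equals $\pm|C_L(g)|_\ell$ on semisimple elements $g$, and vanishes elsewhere. For a prime $t\ne\ell$ dividing $|S|$, let $b(t)$ be the least value of $|C_L(g)|_\ell$ over the noncentral $t$-elements $g$. Thus $b(t)=1$ if there is a regular semisimple $t$-element. Put
$$b(\ell)=1,\qquad \Gamma=|L|_\ell\Big/\max_{\chi\in\operatorname{Irr}L,\ \chi\ne\mathrm{St}}\chi(1)_\ell .$$

**Proposition 5.** *Let $t_1,t_2,t_3$ be distinct primes dividing $|S|$. Then $L$ has a $(t_1,t_2,t_3)$-triple if either*

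(a) *two of the numbers $b(t_i)$ equal $1$, or*

(b) *$b(t_1)b(t_2)b(t_3)<\Gamma$.*

*Proof.* Renumber so that $t_2,t_3\ne\ell$ and, in case (a), $b(t_1)=b(t_2)=1$. Choose $y,z$ attaining $b(t_2),b(t_3)$. Define a normal subset $D$ and numbers $f(\chi)$ as follows.

* If $t_1\ne\ell$, let $D=x^L$ with $x$ attaining $b(t_1)$, and put $f(\chi)=\chi(x)$.
* If $t_1=\ell$, let $D$ be the set of all $\ell$-elements, and put $f(\chi)=|L|_\ell^{-1}\sum_{x\in D}\chi(x)$.

In both cases $f(\mathrm{St})=\pm b(t_1)$, and $f(\chi)$ is an algebraic integer. In the second case this is Frobenius's theorem that $|L|_{\ell'}$ times the indicator function of $D$ is a generalized character.

The number of elements of $D\times y^L\times z^L$ with product $1$ is a positive multiple of
$$\sum_{\chi\in\operatorname{Irr}L}\frac{f(\chi)\chi(y)\chi(z)}{\chi(1)}.$$
Any such element is a triple, because $y\ne1$. Extend the $\ell$-adic valuation to a valuation $v$ of $\overline{\mathbb Q}$. It suffices to show that the Steinberg term has strictly smaller valuation than every other term.

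In case (b), the Steinberg term has valuation $v(b(t_1)b(t_2)b(t_3))-v(|L|)$. This is less than $-v(\chi(1))$ for every $\chi\ne\mathrm{St}$, as required.

In case (a), multiply by $|z^L|$. The terms become $f(\chi)\chi(y)\omega_\chi(z)$, where $\omega_\chi(z)=|z^L|\chi(z)/\chi(1)$. The Steinberg term is $\pm|z^L|_{\ell'}$, which has valuation $0$.

Now $\ell$ divides $|z^L|$, since otherwise $|\mathrm{St}(z)|=\mathrm{St}(1)$ and $z$ would be central. Every $\ell$-block other than $\{\mathrm{St}\}$ has maximal defect [Hu], so it contains a character $\psi$ of degree prime to $\ell$. Then $v(\omega_\psi(z))>0$, and hence $v(\omega_\chi(z))>0$ for every $\chi$ in that block. So all the other terms have positive valuation. ∎

### 4.2. Elements of 2-power order

Suppose $L$ is not a Suzuki or Ree group. For semisimple $g\in L$, the centralizer $C_{\mathbf G}(g)$ is connected reductive. We have $|C_L(g)|_\ell=Q^{n(g)}$, where $n(g)$ is the number of positive roots taking the value $1$ at $g$.

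**Lemma 6.** *Let $\ell$ be odd. Then $b(2)=1$ for the classical types and for $G_2$, ${}^3D_4$ and $E_8$. Moreover $b(2)\le Q,\ Q^2,\ Q^7$ for $F_4,\ E_6^\pm,\ E_7$ respectively.*

*Proof.* If $\sigma$ is split, a semisimple element of $\mathbf G$ conjugate to its $Q$th power is conjugate into $L$, by the Lang–Steinberg theorem.

*Types $A^\pm$ and $C$.* For $m=\sum_{k\in I}2^k$ in binary, put $f_m(T)=\prod_{k\in I}(T^{2^{k+1}}+1)$. Its $2m$ roots are distinct $2$-power roots of unity other than $\pm1$, and they are permuted by odd powers. So $\mathrm{Sp}_{2m}(Q)$ contains a $2$-element with characteristic polynomial $f_m$. It is regular in $\mathrm{Sp}_{2m}$, in $\mathrm{SL}^\pm_{2m}$ and in $\mathrm{SL}^\pm_{2m+1}$.

*Types $B$ and $D^\pm$.* On $\mathbb F_Q^{2m-2}$ with the sum-of-squares form, take a signed permutation matrix with characteristic polynomial $f_{m-1}$. Add a nondegenerate $3$-space. Act as $-1$ on a nondegenerate plane in it, and as $1$ on the perpendicular line.

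The plane can have either discriminant, so we can make the total spinor norm trivial. The element then lifts to a $2$-element of $\mathrm{Spin}_{2m+1}(Q)$. No root $\pm e_i$ or $\pm e_i\pm e_j$ takes the value $1$ on it. So it is regular there, and also in $\mathrm{Spin}^\pm_{2m+2}(Q)$.

*Types $G_2$ and ${}^3D_4$.* Let $\zeta$ have order $8$. The element $\operatorname{diag}(\zeta,\zeta^3,-1)$ of $\mathrm{SL}_3<G_2$ is regular in $G_2$, since its eigenvalues are distinct and different from $1$. It is Weyl-conjugate to its cube and its inverse, hence to all its odd powers. It is also regular in $D_4$, since every root of $D_4$ restricts to a root of $G_2$.

*Type $E_8$.* The regular classes of elements of order dividing $32$ correspond to the coroot lattice points in the interior of $32$ times the fundamental alcove. These correspond to the solutions of $\sum a_is_i=32$ in positive integers, where $(a_i)=(1,2,3,4,5,6,4,2,3)$. As $\sum a_i=30$, there are exactly three solutions. The $2$-group $(\mathbb Z/32)^\times$ permutes these three classes by power maps, so it fixes one of them.

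*Types $F_4$, $E_6^\pm$ and $E_7$.* Take the element $x\in\mathrm{Spin}_9(Q)<F_4(Q)$ constructed above. We may assume $e_j(x)=\zeta^j$ for $1\le j\le4$.

A root of $F_4$ with value $1$ at $x$ has the form $\frac12(\pm e_1\pm e_2\pm e_3\pm e_4)$, with $\pm1\pm2\pm3\pm4\equiv0\pmod 8$. Up to sign, the only candidates are $\frac12(-e_1+e_2+e_3+e_4)$ and $\frac12(e_1-e_2-e_3+e_4)$. Their sum $e_4$ has value $-1$. So $n(x)\le1$ in $F_4$.

Now use the standard subgroups $F_4(Q)<E_6^\pm(Q)$ and $E_6(Q)<E_7(Q)$. All roots of $E_6$ restrict to roots of $F_4$, with fibres of size at most $2$. Six roots of $E_7$ restrict to zero, and the others restrict to roots of $F_4$ with fibres of size at most $4$. So $n(x)\le2$ in $E_6$, and $n(x)\le3+4$ in $E_7$. ∎

The bounds of Lemma 6 also hold for $\ell=2$, since then $b(2)=1$ by definition.

### 4.3. Classical groups

By Lemma 6 and Proposition 5(a), it suffices to show that $b(p)=1$ or $b(q)=1$. We may assume $p,q\ne\ell$. In $\mathrm{SL}_2(Q)$ every noncentral semisimple element is regular, so we exclude this case.

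Each smaller classical group used below has the following property: if its order has two odd prime divisors, then it has a composition factor with the same prime divisors as itself. So by (M) its order is not divisible by $pq$.

Let $L=\mathrm{SL}_n^\eta(Q)$ with $n\ge3$ and $\eta=\pm1$. Since $pq\nmid|\mathrm{SL}^\eta_{n-1}(Q)|$, the order of $\eta Q$ modulo one of the two primes, say $p$, is $n$. An element of order $p$ in the torus of order $(Q^n-\eta^n)/(Q-\eta)$ has distinct eigenvalues $\lambda^{(\eta Q)^i}$, $0\le i<n$. So $b(p)=1$.

Let $L$ have type $B_n$, $C_n$ or $D_n^\pm$. It has a subgroup of type $B_{n-1}$ or $C_{n-1}$. So one of the two primes, say $p$, divides no $Q^{2i}-1$ with $0<i<n$. Then $p\mid Q^n-\eta$ for a sign $\eta$, which in type $D_n^\pm$ is the sign of the type. An element of order $p$ in the torus of order $Q^n-\eta$ has $2n$ distinct eigenvalues $\lambda^{\pm Q^i}\ne1$ on the natural module. Again $b(p)=1$.

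### 4.4. Suzuki and Ree groups

In ${}^2B_2(Q)$ and ${}^2G_2(Q)$, the centralizer of a nontrivial $\ell$-element is a $\{2,\ell\}$-group [Su, Wa]. So $b(p)=b(q)=1$.

The group ${}^2F_4(Q)$, $Q\ge8$, contains $\mathrm{Sp}_4(Q)$. By (M) we may assume $p\nmid Q^4-1$. Then $p$ divides the order of no proper parabolic subgroup. By the Borel–Tits theorem, no element of order $p$ centralizes an involution. So $b(p)=b(2)=1$.

In each case Proposition 5(a) applies.

### 4.5. The other exceptional groups

For an odd prime $t\ne\ell$ dividing $|S|$, let $d(t)$ be the order of $Q$ modulo $t$. In type $E_6^\eta$, use the order of $\eta Q$ instead. Let $\varphi$ be Euler's function.

**Lemma 7.** *Suppose $d(t)\ge3$, and $t\ne5$ in type $E_8$. If $g\in L$ has order $t$, then $\mathbf C=C_{\mathbf G}(g)$ has semisimple rank at most $\operatorname{rank}\mathbf G-\varphi(d(t))$.*

*Proof.* The prime $t\ge5$ is good for $\mathbf G$ and does not divide the order of the fundamental group of the root system. So it does not divide $|Z(\mathbf C):Z(\mathbf C)^\circ|$ (see [SS, I.4]). Hence $g$ lies in the $\sigma$-stable torus $\mathbf Z=Z(\mathbf C)^\circ$.

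Up to sign, $|\mathbf Z^\sigma|$ is a product of values $\Phi_e(Q)$, or $\Phi_e(\eta Q)$ in type $E_6^\eta$, with $\sum\varphi(e)=\dim\mathbf Z$. One of these is divisible by $t$, and then $d(t)\mid e$. So $\dim\mathbf Z\ge\varphi(d(t))$. ∎

**Types $G_2$, ${}^3D_4$ and $E_8$.** Apply (M) to the sections $L_3(Q)$, $L_2(Q^3)$ and $E_7(Q)$ respectively. For one of the two primes, say $p$, we get respectively
$$d(p)=6,\qquad d(p)=12,\qquad d(p)\in\{15,20,24,30\}.$$
Lemma 7 gives $b(p)=1$. Since $b(2)=1$, Proposition 5(a) applies.

**Types $F_4$, $E_6^\eta$ and $E_7$.** We use the following facts, listed in this order of types.

* $|L|_\ell$ is $Q^{24}$, $Q^{36}$, $Q^{63}$.
* The degree of a unipotent character other than $\mathrm{St}$ has $\ell$-part at most $Q^{13}$, $Q^{25}$, $Q^{46}$ [Ca, §13.9].
* For a non-unipotent $\chi$, Lusztig's Jordan decomposition shows that $\chi(1)_\ell$ divides the order of the centralizer of a nontrivial semisimple element of the dual group. The largest root systems that occur are $B_4$, $D_5$, $E_6$. So $\chi(1)_\ell$ is at most $Q^{16}$, $Q^{20}$, $Q^{36}$.

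Hence $\Gamma\ge Q^8,\ Q^{11},\ Q^{17}$ respectively.

The next table lists proper simple sections. Each has order divisible by $\ell$, and by every prime $t$ for which $d(t)$ is a common value or one of that section's additional values. Every value of $d$ that occurs for $L$ appears in its row.

| $L$ | common values | sections and their additional values |
|---|---|---|
| $F_4(Q)$ | 1, 2, 3, 6 | $B_4(Q)$: 4, 8; ${}^3D_4(Q)$: 12 |
| $E_6^\eta(Q)$ | 1, 2, 3, 6 | $D_5^\eta(Q)$: 4, 5, 8; $F_4(Q)$: 4, 8, 12; $L_3^\eta(Q^3)$: 9 |
| $E_7(Q)$ | 1, 2, 3, 4, 6, 8 | $D_6(Q)$: 5, 10; $E_6(Q)$: 5, 9, 12; ${}^2E_6(Q)$: 10, 12, 18; $L_8(Q)$: 5, 7; $U_8(Q)$: 10, 14 |

By (M) we have $p,q\ne\ell$, and only the cases below remain, up to interchanging $p$ and $q$. We apply Lemma 7. A root subsystem of rank $2$ in $F_4$ has at most $4$ positive roots. A simply laced system of rank $1,2,3$ has at most $1,3,6$ respectively.

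* **$F_4$.** Here $d(p)=12$ and $d(q)\in\{4,8\}$. So $b(2)b(p)b(q)\le Q^{1+0+4}<Q^8$.
* **$E_6^\eta$ with $d(p)=12$ and $d(q)=5$.** The product is at most $Q^{2+3+3}<Q^{11}$.
* **$E_6^\eta$ with $d(p)=9$ and $d(q)\in\{4,5,8,12\}$.** Here $b(p)=1$, and $b(q)\le Q^3$ unless $d(q)=4$. If $d(q)=4$, take $z$ of order $q$ in $F_4(Q)$. Then $n(z)\le4$ in $F_4$, so $n(z)\le8$ in $E_6$. The product is at most $Q^{2+0+8}<Q^{11}$.
* **$E_7$.** Both values lie in $\{5,7,9,10,12,14,18\}$, and they do not both lie in $\{5,10,12\}$. The product is at most $Q^{7+1+6}<Q^{17}$.

Proposition 5(b) gives a triple in each case.

## 5. Alternating and sporadic groups

### 5.1. Alternating groups

This case is in [GT]; we recall the argument. Let $q<p$. By (M), $S=\mathrm{Alt}_p$. Write $p=aq+t$ with $0<t<q$, and let $y$ be a product of $a$ disjoint $q$-cycles.

Join these cycles in a chain by $a-1$ disjoint transpositions, and join each fixed point of $y$ to the chain by a further disjoint transposition. This is possible because $aq-2(a-1)\ge q>t$. The product $x$ of these $a+t-1$ transpositions is even, and $xy$ is a $p$-cycle. So $S$ has a triple.

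By Lemma 4, the only other possibility is $G=3.\mathrm{Alt}_7$ with $q=5$. Take elements of orders $4,5,7$. Every nontrivial irreducible character has defect zero for $2$, $5$ or $7$, except for three of degree $6$. These three vanish on elements of order $4$. So the class multiplication coefficient is positive.

### 5.2. Sporadic groups and the Tits group

The sections, centralizer orders and character values below are from [At]. The following groups violate (M), because they have a proper simple subgroup with the same prime divisors:

* $M_{11}$ and $M_{12}$ contain $L_2(11)$;
* $HS$ and $McL$ contain $M_{22}$;
* $M_{24}$, $Co_2$ and $Co_3$ contain $M_{23}$;
* ${}^2F_4(2)'$ contains $L_2(25)$.

For the other nineteen groups, (M) and the sections in the table below leave only the listed pairs, up to interchanging $p$ and $q$. By Lemma 4, $|Z(G)|\le m$, where $m\in\{1,3\}$ is the odd part of the order of the Schur multiplier.

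Choose $y\in G$ of order $p$. Choose a $2$-element $x$ and a $q$-element $z$ whose images in $S$ have centralizers as small as possible. The table gives upper bounds $c_2$ and $c_q$ for these centralizer orders. Note that $|\chi(x)|^2\le c_2$ for every $\chi\in\operatorname{Irr}G$.

Let $a(\chi)$ be the average of $\chi(y^j)$ over $1\le j<p$. By the class multiplication formula, a triple exists if
$$\Sigma=\sum_{\chi\in\operatorname{Irr}G}\frac{\chi(x)\,a(\chi)\,\chi(z)}{\chi(1)}\ne0 .$$

Put $\alpha=|C_S(y)|$, except that $\alpha=1$ when $|C_S(y)|=p$. Then $|a(\chi)|^2\le\alpha$. For $\alpha>1$ this follows from orthogonality. For $\alpha=1$ it follows from Brauer's theory of blocks of defect one [Br]: $\chi(y)$ is $0$, $\pm1$, or plus or minus a sum of at most $p-1$ primitive $p$th roots of unity.

The column $D$ gives a lower bound for the degree of a nontrivial character that contributes to $\Sigma$. To obtain it we discard the characters of defect zero for $2$, $p$ or $q$. We also discard those of degree $22$ of $M_{23}$ and of degree $18$ of $3.J_3$, which vanish at $x$ (of order $8$). In the three starred rows a few further characters are set aside and treated after the table.

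By Cauchy–Schwarz and column orthogonality, the nontrivial characters not set aside contribute at most
$$E=m\sqrt{\alpha\,c_2\,c_q}\,/D$$
in absolute value.

| $S$ | sections | $p$ | $q$ | $m$ | $\alpha$ | $c_2$ | $c_q$ | $D$ | $E\le$ |
|---|---|---|---|---|---|---|---|---|---|
| $M_{22}$ | $\mathrm{Alt}_7$, $L_2(11)$ | 11 | 7 | 3 | 1 | 8 | 7 | 45 | 0.50 |
| $M_{23}$ | $M_{22}$ | 23 | any | 1 | 1 | 8 | 180 | 45 | 0.85 |
| $J_1$ | $L_2(11)$ | 7, 19 | any | 1 | 1 | 120 | 30 | 76 | 0.79 |
| $J_2$ | $\mathrm{Alt}_5$, $L_2(7)$ | 7 | 5 | 1 | 1 | 8 | 50 | 36 | 0.56 |
| $J_3$ | $L_2(16)$, $L_2(19)$ | 19 | 17 | 3 | 1 | 8 | 17 | 85 | 0.42 |
| $J_4{}^*$ | $M_{24}$ | 29, 31, 37, 43 | any | 1 | 1 | 32 | 2661120 | 299367 | 0.04 |
| $Co_1$ | $M_{23}$, $Suz$ | 23 | 13 | 1 | 1 | 256 | 156 | 276 | 0.73 |
| $Suz^*$ | $G_2(4)$, $L_2(11)$ | 11 | 7, 13 | 3 | 1 | 64 | 84 | 364 | 0.61 |
| $He$ | $\mathrm{Alt}_7$, $L_2(16)$ | 17 | 7 | 1 | 1 | 16 | 98 | 1029 | 0.04 |
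| $Ru$ | $L_2(29)$, $L_2(13)$, ${}^2B_2(8)$ | 29 | 13 | 1 | 1 | 16 | 52 | 378 | 0.08 |
| $O'N$ | $J_1$, $L_2(31)$ | 31 | 7, 11, 19 | 3 | 1 | 16 | 49 | 342 | 0.25 |
| $Fi_{22}$ | $M_{22}$, $\Omega_7(3)$ | 13 | 11 | 3 | 1 | 32 | 22 | 351 | 0.23 |
| $Fi_{23}$ | $Fi_{22}$, $M_{23}$, $\mathrm{Sp}_8(2)$ | 17, 23 | 11, 13, 17 | 1 | 1 | 32 | 78 | 782 | 0.07 |
| $Fi_{24}'$ | $Fi_{23}$ | 29 | any | 3 | 1 | 32 | 907200 | 57477 | 0.29 |
| $HN$ | $\mathrm{Alt}_{12}$, $U_3(8)$ | 19 | 5, 11 | 1 | 1 | 320 | 25 | 133 | 0.68 |
| $Ly$ | $\mathrm{Alt}_{11}$ | 31, 37, 67 | any | 1 | 1 | 480 | 168 | 2480 | 0.12 |
| $Th^*$ | $L_5(2)$, ${}^3D_4(2)$, $U_3(8)$ | 13, 19, 31 | 5, 13, 19 | 1 | ≤ 39 | 96 | 3000 | 4123 | 0.82 |
| $B$ | $Fi_{23}$, $Th$, $HN$ | 31, 47 | any | 1 | 1 | 128 | 564480 | 96255 | 0.09 |
| $B$ | (same) | 19 | 17, 23 | 1 | 38 | 128 | 68 | 4371 | 0.14 |
| $M$ | $B$, $Fi_{24}'$ | 41, 59, 71 | any | 1 | 1 | 128 | 84707280 | 196883 | 0.53 |
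| $M$ | (same) | 29 | 19, 31, 47 | 1 | 87 | 128 | 1140 | 196883 | 0.02 |

The characters set aside are the following.

* **$J_4$: two characters of degree $1333$.** Here $\chi(z)=10$ if $q=3$, and $|\chi(z)|^2\le|C_S(z)|\le6720$ otherwise. They contribute at most $2\sqrt{32\cdot6720}/1333<0.70$.
* **$3.Suz$: two characters of degree $78$.** Here $|\chi(z)|\le1$. They contribute at most $2\cdot8/78<0.21$.
* **$Th$: the character of degree $248$.** Here $|a(\chi)\chi(z)|\le2$. It contributes at most $2\sqrt{96}/248<0.08$.

In every case $|\Sigma-1|<1$, so $G$ has a triple. By the classification of finite simple groups there is no minimal counterexample, and Theorem A is proved. ∎
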